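\documentclass[letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Thresholds for the converse of the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque showed that a homeomorphism $h:X\to Y$ between non-elementary hyperbolic surfaces can shorten every closed geodesic by a factor $r<1$ without being homotopic to a holomorphic map. We prove that this happens for every $r>1/2$ and never happens for $r\leq 1/3$. More precisely, a holomorphic map exists as soon as $r\leq 1/(1+2\delta)$, where $\delta$ is an upper bound for the critical exponent of $Y$, and this constant is optimal for every $\delta\leq 1/2$. For arbitrary continuous maps, we find the optimal constant in terms of the critical exponent of $X$. For homeomorphisms which reverse orientation, we give a condition on lengths which is both necessary and sufficient.
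\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperbolic surface} we mean a Riemann surface which is covered by the upper half-plane $\HH$ and has finitely generated fundamental group. It carries its Poincar\'e metric of curvature $-1$. We call it \emph{non-elementary} if it is not homeomorphic to a disk or an annulus, and \emph{funneled} if in addition it is not closed and has no cusps. For a closed curve $\alpha$ in a hyperbolic surface $X$, let $\ell_X(\alpha)$ be the infimum of the lengths of the curves freely homotopic to $\alpha$. Given $r>0$, say that a continuous map $h:X\to Y$ is \emph{$r$-shortening} if
\[
\ell_Y(h(\alpha))\leq r\cdot \ell_X(\alpha)\quad\text{for every closed curve $\alpha$ in $X$.}
\]

The Schwarz Lemma implies that a map homotopic to a holomorphic map is $1$-shortening. In the other direction, W.~Thurston proved that a $1$-shortening homeomorphism between surfaces of finite area is homotopic to an isometry \cite[Theorem 3.1]{Thurston}. In infinite area, hyperbolic lengths do not detect conformal embeddings in this way \cite{Masumoto}, whereas extremal lengths do \cite{KPT}. For holomorphic maps there is the following result \cite{FB}.

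\begin{thm}[Fortier Bourque]\label{thm:FB}
Every non-elementary, non-closed hyperbolic surface $Y$ other than the triply punctured sphere is the target of an orientation-preserving homeomorphism $h:X\to Y$, with $X$ funneled, which is $r$-shortening for some $r<1$ but is not homotopic to a holomorphic map.
\end{thm}

Masumoto later determined the topology of the set of one-holed tori which satisfy the length inequalities but do not map holomorphically to a given target \cite{Masumoto2}. These arguments give no estimate on $r$. In particular, they leave open whether $r$ can be taken arbitrarily small, or whether the converse of the Schwarz Lemma holds up to a constant factor. We answer this question here.

Our first theorem brings the constant in Theorem \ref{thm:FB} down to any number larger than $1/2$.

\begin{thm}\label{thm:half}
There are constants $C$ and $n_0$ with the following property. Let $\Sigma$ be a non-compact orientable surface without boundary whose fundamental group has finite rank $n\geq n_0$. Then there exist funneled surfaces $X$ and $Y$ homeomorphic to $\Sigma$ and an orientation-preserving homeomorphism $h:X\to Y$ which is $\left(\frac12+\frac{C}{\log n}\right)$-shortening but is not homotopic to a holomorphic map.
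\end{thm}

The second theorem shows that $r$ cannot be taken arbitrarily small. If $X=\HH/\Gamma$, the \emph{critical exponent} $\delta(X)\in[0,1]$ is the infimum of the $s>0$ for which $\sum_{\gamma\in\Gamma}e^{-s\dist(i,\gamma i)}$ converges.

\begin{thm}\label{thm:converse}
An $r$-shortening map $h:X\to Y$ between hyperbolic surfaces is homotopic to a holomorphic map in each of the following cases:
\begin{enumerate}[(a)]
\item $r\leq 1-2\delta(X)$;
\item $X$ is non-elementary, $h$ is injective on fundamental groups, and $r\leq 1/(1+2\delta(Y))$.
\end{enumerate}
In particular, every $\frac13$-shortening homeomorphism between non-elementary hyperbolic surfaces is homotopic to a holomorphic map.
\end{thm}

\begin{remark}
The target is given in Theorem \ref{thm:FB} and is chosen in Theorem \ref{thm:half}. This is unavoidable: by (b), the constant $r$ in Theorem \ref{thm:FB} must tend to $1$ as $\delta(Y)\to 0$.
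\end{remark}

The bound in (a) is optimal over its whole range. The bound in (b) is optimal for critical exponents up to $1/2$, even among orientation-preserving homeomorphisms.

\begin{thm}\label{thm:sharp}
Let $0<\delta\leq 1/2$.
\begin{enumerate}[(a)]
\item For every $r>1-2\delta$, there is an $r$-shortening map from a funneled surface $X$ with $\delta(X)<\delta$ to a pair of pants which is not homotopic to a holomorphic map.
\item For every $r>1/(1+2\delta)$, there is an $r$-shortening orientation-preserving homeomorphism $X\to Y$ between funneled surfaces with $\delta(Y)<\delta$ which is not homotopic to a holomorphic map.
\end{enumerate}
\end{thm}

For example, among targets with $\delta(Y)\leq 1/2$, the constants $r$ which occur in Theorem \ref{thm:FB} are exactly those in the interval $(1/2,1)$.

Behind Theorem \ref{thm:converse} is a sufficient condition which averages over all closed curves. When $h$ reverses orientation, this condition is also necessary.

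\begin{thm}\label{thm:exact}
Let $X$ be a funneled surface and let $h:X\to Y$ be an orientation-reversing homeomorphism onto a hyperbolic surface. Then $h$ is homotopic to a holomorphic map if and only if
\begin{equation}\label{eq:criterion}
\sum_{\alpha}\exp\left(\frac{\ell_Y(h(\alpha))-s\,\ell_X(\alpha)}{2}\right)<\infty\quad\text{for every } s>1,
\end{equation}
where $\alpha$ runs over the non-trivial free homotopy classes of closed curves in $X$.
\end{thm}

Series of this form define Burger's Manhattan curve \cite{Burger}, and \eqref{eq:criterion} specifies on which side of that curve the point $(1/2,-1/2)$ lies.

The closest precedent that we know for Theorem \ref{thm:converse} involves no group action. Monreal Gal\'an, Nicolau and Menal-Ferrer \cite{MNM} characterized, by separation and density conditions, the sequences in the disk on which all disk-valued data with small enough hyperbolic Lipschitz constant can be interpolated by a holomorphic self-map of the disk. Interpolating on an orbit does not produce an equivariant map, however, and our construction is different: we obtain the map as a root of a Poincar\'e series of quadratic forms.

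We have not determined the best universal constant for orientation-preserving homeomorphisms. It lies in $[1/3,1/2]$, and a counterexample with $r\leq 1/2$ would need $\delta(X)>1/4$ and $\delta(Y)>1/2$. A proof that the constant is $1/2$ would have to use the orientation, since at the end of the paper we give an orientation-reversing counterexample with $r=0.47$.

\section{Pick's Theorem and Poincar\'e series}

Holomorphic maps between hyperbolic surfaces are $1$-Lipschitz, and their derivative has norm less than $1$ everywhere unless they are covering maps. We will use the following form of the Schwarz Lemma for several points \cite[Section I.2]{Garnett}.

\begin{thm}[Pick]
If $F:\HH\to\HH$ is holomorphic and $z_1,\dots,z_N\in\HH$, then the matrix with entries $\bigl(F(z_j)-\overline{F(z_k)}\bigr)/(z_j-\overline{z_k})$ is positive semi-definite.
\end{thm}

We represent an automorphism $\gamma$ of $\HH$ by either of its matrices in $\mathrm{SL}_2(\RR)$. The operator norm satisfies $\|\gamma\|^2=e^{\dist(i,\gamma i)}$. If $\ell(\gamma)$ is the translation length, then $e^{\ell(\gamma)/2}$ is the spectral radius, so that $\frac12|\tr\gamma|\leq e^{\ell(\gamma)/2}\leq\|\gamma\|$. The letter $C$ denotes constants which may change from line to line.

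A continuous map $h$ from $X=\HH/\Gamma$ to $Y$ induces a homomorphism $\rho$ from $\Gamma$ to the deck group of $Y$. The maps homotopic to $h$ are exactly those with a lift $F:\HH\to\HH$ which is \emph{equivariant}, meaning that $F\circ\gamma=\rho(\gamma)\circ F$ for all $\gamma\in\Gamma$. Define
\[
\kappa(h)=\inf\Bigl\{s>0:\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|\,\|\gamma\|^{-s}<\infty\Bigr\}.
\]
Conjugation changes norms by a bounded factor, so $\kappa(h)$ depends only on the homotopy class of $h$. Note that $\kappa(h)\geq 2\delta(X)$ and $\kappa(\mathrm{id}_X)=1+2\delta(X)$.

\begin{lem}\label{lem:monotone}
If $e:X'\to X$ is an $L$-Lipschitz homotopy equivalence or an $L$-quasiconformal homeomorphism, then $\kappa(h\circ e)\leq L\kappa(h)$. If $g:Y\to Y'$ is holomorphic, then $\kappa(g\circ h)\leq\kappa(h)$.
\end{lem}
\begin{proof}
We may assume that a lift $E$ of $e$ fixes $i$. Then $\dist(i,E(z))\leq L\dist(i,z)+C$. In the quasiconformal case, this holds because $E^{-1}$ is $1/L$-H\"older in the disk model, by Mori's Theorem \cite[Chapter III]{Ahlfors}. Hence $\|e_*\gamma\|\leq C\|\gamma\|^L$ for every deck transformation $\gamma$ of $X'$, which gives the first claim. The second follows in the same way from the Schwarz Lemma.
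\end{proof}

In particular, $\kappa$ is finite for holomorphic maps. We next pass from lengths to norms.

\begin{lem}\label{lem:norms}
Suppose that $h$ is $r$-shortening, and that $\rho(\Gamma)$ is not cyclic or $X$ has no cusps. Then $\|\rho(\gamma)\|\leq C\|\gamma\|^r$ for all $\gamma\in\Gamma$. Consequently $\kappa(h)\leq r+2\delta(X)$, and if $\rho$ is injective then $\delta(X)\leq r\delta(Y)$.
\end{lem}
\begin{proof}
The group $\rho(\Gamma)$ is discrete and torsion-free. If it is not cyclic, then its matrices have no common eigenvector in $\CC^2$. By Burnside's Theorem, there are $\beta_1,\dots,\beta_4\in\Gamma$ whose images form a basis of the space of $2\times 2$ matrices. As the trace pairing is non-degenerate,
\begin{equation}\label{eq:trace}
\|\rho(\gamma)\|\leq C\max_k|\tr\rho(\beta_k\gamma)|\leq 2C\max_k e^{\ell(\rho(\beta_k\gamma))/2}.
\end{equation}
The last maximum is at most $\max_k\|\beta_k\gamma\|^r\leq C\|\gamma\|^r$.

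If $\rho(\Gamma)$ is trivial or generated by a hyperbolic element, then $\|\rho(\gamma)\|\leq Ce^{\ell(\rho(\gamma))/2}\leq C\|\gamma\|^r$. If it is generated by a parabolic element, then $\|\rho(\gamma)\|$ grows at most linearly with the word length of $\gamma$. The word length is at most $C(1+\log\|\gamma\|)$, since $X$ has compact convex core in this case. This proves the inequality, and the two consequences follow by comparing series.
\end{proof}

\section{Shortening maps not homotopic to holomorphic maps}

Our surfaces consist of one disk with many thin bands attached. Fix $a>0$, let $N$ be an even integer which is large in terms of $a$, and let $j\mapsto j^*$ be an involution of $\{1,\dots,N\}$ without fixed points. For $\eps\in\{0,1\}$, set
\[
b_j=\left\lceil \frac{4j}{N}\right\rceil,\qquad x_j=b_j+\frac jN,\qquad y_j=b_j+\eps x_j,\qquad \tau=\frac{1}{4N^a},\qquad \sigma=\frac{200\tau}{N}.
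\]
The value of $b_j$ divides the indices into four \emph{blocks}. We have
\[
|j-k|/N\leq|x_j-x_k|\leq 4\qquad\text{and}\qquad|y_j-y_k|\leq 2|x_j-x_k|.
\]
As $N$ is large, we also have $\sigma\leq\tau$ and $2\sigma<1/N$. Define
\[
g_j(z)=x_j-\frac{\sigma^2}{z-x_{j^*}}\qquad\text{and}\qquad\rho(g_j)(z)=y_j-\frac{\tau^2}{z-y_{j^*}}.
\]
The map $g_j=g_{j^*}^{-1}$ sends the exterior of the disk of radius $\sigma$ about $x_{j^*}$ onto the interior of the disk of radius $\sigma$ about $x_j$. These $N$ disks have disjoint closures. Thus the $g_j$ generate a free Fuchsian group $\Gamma$ of rank $N/2$, the surface $X=\HH/\Gamma$ is funneled, and $\rho$ extends to a homomorphism on $\Gamma$. We consider two cases.

\emph{Case I: $\eps=1$ and $a\geq 1$.} The disks of radius $\tau$ about the $y_j$ also have disjoint closures, and they come in the same order as before. Hence $Y=\HH/\rho(\Gamma)$ is funneled and $\rho$ is induced by an orientation-preserving homeomorphism $h:X\to Y$.

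\emph{Case II: $\eps=0$, $N$ is divisible by $4$, and $j^*=N+1-j$.} Now $y_{j^*}=5-y_j$, so $\rho(\Gamma)$ is the Schottky group of rank two which pairs the disks of radius $\tau$ about $1$ and $4$ and those about $2$ and $3$. Its quotient $Y$ is a pair of pants, and $\rho$ is induced by a continuous map $h:X\to Y$.

\begin{lem}\label{lem:lengths}
In both cases, $h$ is $r_N$-shortening for
\[
r_N=\frac{\log(12/\tau)}{\log(2/\sigma)}=\frac{a\log N+\log 48}{(a+1)\log N-\log 25},
\]
and $\limsup_{N\to\infty}\delta(X)\leq\frac1{2(a+1)}$. In Case I with $a>1$, we also have $\limsup_{N\to\infty}\delta(Y)\leq\frac1{2a}$.
\end{lem}
\begin{proof}
The matrix $M(u)=\left(\begin{smallmatrix}0&-1\\1&u\end{smallmatrix}\right)$ has norm at most $|u|+1$. If $|u|\geq2$, then it preserves the cone $\{|v_1|\leq|v_2|\}$ and multiplies $|v_2|$ by at least $|u|-1$ there. A product of such matrices $M(u_k)$ therefore has spectral radius at least $\prod(|u_k|-1)$.

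Let $\gamma=g_{j_1}\cdots g_{j_p}$ be cyclically reduced, with $j_{p+1}=j_1$. Rescaling by $\sigma$ shows that $\gamma$ is conjugate to $M(u_1)\cdots M(u_p)$, where $u_k=(x_{j_{k+1}}-x_{j_k^*})/\sigma$. Likewise, $\rho(\gamma)$ is conjugate to $M(u'_1)\cdots M(u'_p)$, where $u'_k=(y_{j_{k+1}}-y_{j_k^*})/\tau$. Put $d_k=\sigma|u_k|\in[1/N,4]$. Then
\[
\ell(\gamma)\geq2\sum_k\log\frac{d_k}{2\sigma}\qquad\text{and}\qquad\ell(\rho(\gamma))\leq2\sum_k\log(|u'_k|+1),
\]
and the terms of the first sum are positive. If $u_k'\neq0$, then $\tau\leq d_k$ in both cases. Since $r_N\leq 1$ for large $N$, we then get
\[
\log(|u'_k|+1)\leq\log\frac{3d_k}{\tau}=r_N\log\frac2\sigma-\log\frac4{d_k}\leq r_N\log\frac{d_k}{2\sigma}.
\]
Summing over $k$ gives $\ell(\rho(\gamma))\leq r_N\ell(\gamma)$.

If $\gamma$ is only reduced, then it differs from $M(u_1)\cdots M(u_{p-1})$ by left and right factors taken from a finite set. Thus $C\|\gamma\|\geq\prod_{k<p}d_k/(2\sigma)$, with $C$ independent of $\gamma$. It follows that $\sum\|\gamma\|^{-2s}$ converges as soon as $\sum_{k\neq j}(2\sigma/|x_j-x_k|)^{2s}<1$ for every $j$. For $0<s<1/2$, this last sum is at most
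\[
2(2\sigma N)^{2s}\sum_{m=1}^Nm^{-2s}\leq\frac{2N(2\sigma)^{2s}}{1-2s},
\]
which tends to $0$ as $N\to\infty$ if $2s(a+1)>1$. In Case I, the same argument applies to $Y$ with $\tau$ in place of $\sigma$.
\end{proof}

\begin{lem}\label{lem:pick}
If $N$ is large enough in terms of $a$, then in both cases $h$ is not homotopic to a holomorphic map.
\end{lem}
\begin{proof}
Suppose that $F:\HH\to\HH$ is holomorphic and equivariant, and let $z_j=x_j+i\sigma$. Since $g_j(z_{j^*})=z_j$, we have
\[
(F(z_j)-y_j)(F(z_{j^*})-y_{j^*})=-\tau^2.
\]
Hence at least $N/2$ indices satisfy $|F(z_j)-y_j|\leq\tau$. A block has at most $N/4+1$ elements, so two different blocks each contain at least $(N/4-1)/3$ of these indices. Choose sets $A$ and $B$ of such indices, one from each of these two blocks, with the same cardinality $m\geq N/13$.

For $j\in A\cup B$, write $F(z_j)=\eps z_j+b_j+e_j$, so that $|e_j|\leq\tau+\sigma\leq2\tau$. Let $c_j$ be $1$ on $A$ and $-1$ on $B$. By Pick's Theorem,
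\[
0\leq\sum_{j,k\in A\cup B}c_jc_k\left(\eps+\frac{b_j-b_k}{x_j-x_k+2i\sigma}+\frac{e_j-\overline{e_k}}{x_j-x_k+2i\sigma}\right).
\]
The first term contributes nothing, because $\sum c_j=0$.

The second term vanishes if $j$ and $k$ are in the same block. Otherwise $c_jc_k=-1$, $|x_j-x_k|\geq1\geq2\sigma$, and $(b_j-b_k)/(x_j-x_k)\geq1/2$, so the fraction has real part at least $1/4$. These terms contribute at most $-m^2/2$ to the real part of the sum.

The third term has modulus at most $2\tau/\sigma$ if $j=k$, and at most $4\tau N/|j-k|$ otherwise. Altogether,
\[
0\leq-\frac{m^2}2+2m\left(\frac{2\tau}\sigma+8\tau N(1+\log N)\right).
\]
This says that $m\leq N/25+8N^{1-a}(1+\log N)$, which contradicts $m\geq N/13$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The surface $\Sigma$ can be cut into a disk along $n$ disjoint properly embedded arcs. The $N=2n$ sides of the cuts, taken in cyclic order, are paired by an involution. Use this involution in Case I with $a=1$. Then $X$ and $Y$ are homeomorphic to $\Sigma$, and $r_N\leq 1/2+C/\log n$. The theorem follows from Lemmas \ref{lem:lengths} and \ref{lem:pick}, in which the lower bound on $N$ does not depend on the involution.
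\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (a), choose $a>0$ with $1-2\delta<a/(a+1)<r$. Then $\frac1{2(a+1)}<\delta$, and Case II with $N$ large has the required properties. For (b), choose $a>1/(2\delta)\geq1$ with $a/(a+1)<r$, and use Case I with $N$ large.
\end{proof}

\section{Holomorphic maps from quadratic forms}

Sums of maps into $\HH$ do not behave well under M\"obius transformations of the target, but sums of binary quadratic forms do. To make the sum converge, we weight it by a self-map of $\HH$ which is small along the orbits of $\Gamma$. As in the classical construction of peak functions (compare \cite{NO}), this weight is obtained by inverting a function with large imaginary part.

\begin{lem}\label{lem:series}
If $\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|/\|\gamma\|$ converges, then $h$ is homotopic both to a holomorphic map and to an antiholomorphic map.
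\end{lem}
\begin{proof}
Let $c_\gamma=\|\rho(\gamma)\|/\|\gamma\|$, and let $k_\gamma$ be a rotation of $\HH$ about $i$ which sends $\gamma i$ to $\|\gamma\|^2i$. Rotations about $i$ are uniformly bounded on compact sets, so
\[
H(z)=\sum_{\gamma\in\Gamma}c_\gamma k_\gamma(z)
\]
defines a holomorphic map $\HH\to\HH$. Every term has positive imaginary part, and $\log\im z$ is $1$-Lipschitz on $\HH$. Therefore
\[
|H(\gamma z)|\geq c_\gamma\im k_\gamma(\gamma z)\geq c_\gamma\|\gamma\|^2e^{-\dist(i,z)}.
\]
The holomorphic map $u=-1/H:\HH\to\HH$ thus satisfies
\[
|u(\gamma z)|\,\|\rho(\gamma)\|^2\leq c_\gamma e^{\dist(i,z)}.
\]

Let $q(v)=v_1^2+v_2^2$ for $v\in\CC^2$. By the last inequality, the series
\[
Q_z(v)=\sum_{\gamma\in\Gamma}u(\gamma z)\,q(\rho(\gamma)v)
\]
converges locally uniformly to a quadratic form which depends holomorphically on $z\in\HH$. The signs of the matrices $\rho(\gamma)$ do not matter. Reindexing the sum gives
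\begin{equation}\label{eq:Q}
Q_{\beta z}(\rho(\beta)v)=Q_z(v)\quad\text{for all }\beta\in\Gamma.
\end{equation}
Moreover, $\im Q_z$ is positive definite on $\RR^2$.

For any quadratic form $Q$ with positive definite imaginary part, the polynomial $w\mapsto Q(w,1)$ has degree two and no real root. Such forms make up a convex set containing $iq$, whose roots are $\pm i$. Hence each of them has exactly one root in each half-plane.

Let $F(z)\in\HH$ and $G(z)\in-\HH$ be the roots of $Q_z(w,1)$. They are simple, so they depend holomorphically on $z$, and they are equivariant by \eqref{eq:Q}. The maps $F$ and $\overline G$ descend to the required maps from $X$ to $Y$.
\end{proof}

A limiting argument takes care of the borderline case.

\begin{lem}\label{lem:kappa}
Suppose that $\kappa(h)<1$, or that $\kappa(h)=1$ and $\ell_Y(h(\alpha))>0$ for some closed curve $\alpha$. Then $h$ is homotopic both to a holomorphic map and to an antiholomorphic map.
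\end{lem}
\begin{proof}
The first case is contained in Lemma \ref{lem:series}. In the second case $\delta(X)\leq1/2$, so $X$ is not closed. Take $\alpha$ smooth, and exhaust $X$ by open subsurfaces $X_1\Subset X_2\Subset\cdots$ which contain $\alpha$ and whose inclusions are homotopy equivalences. The inclusion $X_{k+1}\hookrightarrow X$ is not a covering map, so the norm of its derivative is bounded by some $L_k<1$ on the closure of $X_k$. Thus $X_k\hookrightarrow X$ is $L_k$-Lipschitz, and $\kappa(h|_{X_k})<1$ by Lemma \ref{lem:monotone}. We obtain holomorphic maps $f_k:X_k\to Y$ homotopic to $h|_{X_k}$.

The curves $f_k(\alpha)$ have bounded length and are homotopic to a fixed closed geodesic, so they stay in a compact subset of $Y$. By Montel's Theorem and a diagonal argument, a subsequence of $(f_k)$ converges locally uniformly to a holomorphic map $f:X\to Y$. On a compact deformation retract of $X$, the maps in this subsequence are eventually uniformly close to $f$, hence homotopic to it. So $f$ is homotopic to $h$. The same argument applies to antiholomorphic maps.
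\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
In case (a) we have $\delta(X)<1/2$. Then $X$ has no cusps, since a cyclic parabolic group already has critical exponent $1/2$. Lemma \ref{lem:norms} gives $\kappa(h)\leq r+2\delta(X)\leq1$. If $\ell_Y(h(\alpha))=0$ for every $\alpha$, then $h$ is also $r/2$-shortening, and $\kappa(h)<1$. Either way, Lemma \ref{lem:kappa} applies.

In case (b), the group $\rho(\Gamma)$ is not cyclic, so it contains a hyperbolic element. Lemma \ref{lem:norms} gives $\kappa(h)\leq r+2r\delta(Y)\leq1$, and Lemma \ref{lem:kappa} applies again. The last assertion follows from $\delta(Y)\leq1$.
\end{proof}

\section{Homeomorphisms which reverse orientation}

Let $X=\HH/\Gamma$ be funneled, with limit set $\Lambda$, and let $\widehat\RR=\RR\cup\{\infty\}$. Then $X$ is the interior of the compact bordered surface $\overline X=(\HH\cup(\widehat\RR\setminus\Lambda))/\Gamma$. Cut $X$ into a disk along disjoint geodesics which run out the funnels and have distinct endpoints. After a conjugation, we obtain disjoint compact intervals $I_1,\dots,I_N\subset\RR$ covering $\Lambda$, with $N\geq4$, and free generators and their inverses $g_j=g_{j^*}^{-1}$, such that $g_j$ maps $\widehat\RR\setminus I_{j^*}$ onto the interior of $I_j$.

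We write $\asymp$ for equality up to a factor bounded above and below independently of the group elements and points involved. Since the convex core is compact, the word length of $\gamma\neq1$ satisfies $|\gamma|\asymp\log\|\gamma\|$, and $|\gamma|\asymp\ell(\gamma)$ if $\gamma$ is cyclically reduced.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a reduced word $g_{j_1}\cdots g_{j_p}$ with $p\geq 1$. The points $a/c=\gamma(\infty)\in I_{j_1}$ and $-d/c=\gamma^{-1}(\infty)\in I_{j_p^*}$ are bounded. So is $c^{-2}=|\gamma\xi-a/c|\,|\xi+d/c|$, as one sees by taking $\xi\in\Lambda$. Hence $b/c$ is bounded too, and $\|\gamma\|\asymp|c|$. It follows that
\begin{equation}\label{eq:distortion}
|c\xi+d|\asymp\|\gamma\|\quad\text{for }\xi\in I_k\text{ with }k\neq j_p^*.
\end{equation}
Taking $\xi=\gamma'(\infty)$ shows that $\|\gamma\gamma'\|\asymp\|\gamma\|\|\gamma'\|$ whenever there is no cancellation in the product $\gamma\gamma'$.

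\begin{lem}\label{lem:classes}
For a homeomorphism $h:X\to Y$ with $X$ funneled, condition \eqref{eq:criterion} holds if and only if $\kappa(h)\leq1$.
\end{lem}
\begin{proof}
Every non-trivial conjugacy class contains an element $\gamma$ whose axis passes within a bounded distance of $i$. For this element $\|\gamma\|\asymp e^{\ell(\gamma)/2}$, while $e^{\ell(\rho(\gamma))/2}\leq\|\rho(\gamma)\|$. Thus $\kappa(h)\leq1$ implies \eqref{eq:criterion}.

Conversely, assume \eqref{eq:criterion} and let $s>1$. By \eqref{eq:trace}, it suffices to show that $\sum_{\gamma\neq1}e^{\ell(\rho(\gamma))/2}\|\gamma\|^{-s}$ converges. Write $\gamma=\beta w\beta^{-1}$ without cancellation and with $w$ cyclically reduced. Then $C\|\gamma\|\geq\|\beta\|^2e^{\ell(w)/2}$. The conjugacy class of $w$ contains at most $|w|\leq C\ell(w)$ cyclically reduced words, so the sum is at most
\[
C\sum_{\beta\in\Gamma}\|\beta\|^{-2s}\cdot\sum_\alpha\ell_X(\alpha)\,e^{(\ell_Y(h(\alpha))-s\ell_X(\alpha))/2}.
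\]
The first factor is finite because $s>\delta(X)$. The second is finite by \eqref{eq:criterion} applied with an exponent between $1$ and $s$.
\end{proof}

The obstruction to holomorphic maps appears when $\kappa(h)=1$. We build it from a conformal measure on $\Lambda$, in the manner of Patterson \cite{Patterson} and Bowen \cite{Bowen}.

\begin{lem}\label{lem:critical}
Let $h:X\to Y$ be an orientation-reversing homeomorphism between funneled surfaces with $\kappa(h)=1$. Then no holomorphic map homotopic to $h$ extends to a continuous map $\overline X\to Y$.
\end{lem}
\begin{proof}
The map $h$ is homotopic to a diffeomorphism $\overline X\to\overline Y$. A lift of this diffeomorphism is quasiconformal up to a reflection, so it extends to an equivariant orientation-reversing homeomorphism $\phi$ of $\widehat\RR$. Conjugate $\rho$ so that $\phi(\infty)=\infty$. Then $\phi$ is decreasing on $\RR$, and \eqref{eq:distortion} also holds for $\rho(\Gamma)$ with the intervals $\phi(I_k)$.

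If $\gamma$ and $\rho(\gamma)$ have bottom rows $(c,d)$ and $(c',d')$, let
\[
J_\gamma(\xi)=\frac{c'\phi(\xi)+d'}{c\xi+d}\qquad(\xi\in\Lambda).
\]
For $\gamma\neq1$, the numerator and the denominator both change sign on $\RR$ exactly at $\gamma^{-1}(\infty)$. We may therefore choose the sign of the matrix $\rho(\gamma)$ so that $J_\gamma>0$. Then $J_{\gamma\gamma'}(\xi)=J_\gamma(\gamma'\xi)J_{\gamma'}(\xi)$.

We first find a probability measure $\mu$ on $\Lambda$ such that
\begin{equation}\label{eq:conformal}
\mu(\gamma E)=\int_EJ_\gamma\,d\mu
\end{equation}
for all $\gamma\in\Gamma$ and all Borel sets $E\subset\Lambda$. For $\psi$ continuous on $\Lambda$, let
\[
\mathcal L\psi(\xi)=\sum_{j\,:\,\xi\notin I_{j^*}}J_{g_j}(\xi)\,\psi(g_j\xi).
\]
The Schauder--Tychonoff Theorem, applied to $\mu\mapsto\mathcal L^*\mu/(\mathcal L^*\mu)(\Lambda)$, gives a probability measure $\mu$ and a number $\lambda>0$ with $\mathcal L^*\mu=\lambda\mu$. In other words,
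\begin{equation}\label{eq:eigen}
\lambda\,\mu(g_jE)=\int_EJ_{g_j}\,d\mu\quad\text{for }E\subset\Lambda\setminus I_{j^*}.
\end{equation}
Since $N\geq4$, this shows that $\mu$ is not carried by a single interval $I_k$. By \eqref{eq:distortion}, it follows that
\[
\lambda^p=\int\mathcal L^p1\,d\mu\asymp\sum_{|\gamma|=p}\frac{\|\rho(\gamma)\|}{\|\gamma\|}.
\]
As $\log\|\gamma\|\asymp|\gamma|$, we would have $\kappa(h)<1$ if $\lambda<1$, and $\kappa(h)>1$ if $\lambda>1$. So $\lambda=1$. Now \eqref{eq:eigen} is \eqref{eq:conformal} for $g_j$ on $\Lambda\setminus I_{j^*}$. Inverting the same identity for $g_{j^*}$ gives it for $g_j$ on the remaining set $\Lambda\cap I_{j^*}=g_{j^*}(\Lambda\setminus I_j)$. The cocycle relation then extends \eqref{eq:conformal} to all of $\Gamma$.

Consider the Cauchy transform
\[
v(z)=\begin{pmatrix}v_1(z)\\v_2(z)\end{pmatrix}=\int_\Lambda\begin{pmatrix}\phi(\xi)\\1\end{pmatrix}\frac{d\mu(\xi)}{z-\xi}.
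\]
It is holomorphic on $\CC\setminus\Lambda$ and real on $\RR\setminus\Lambda$, and $\im v_2<0$ on $\HH$. From \eqref{eq:conformal} and the identity $\gamma z-\gamma\xi=(z-\xi)/((cz+d)(c\xi+d))$, we get
\begin{equation}\label{eq:spinor}
v(\gamma z)=(cz+d)\,\rho(\gamma)v(z).
\end{equation}
Since $\phi$ is decreasing, symmetrizing the double integral shows that for $z\in\HH$,
\begin{equation}\label{eq:sign}
\im\bigl(v_1(z)\overline{v_2(z)}\bigr)=\frac{\im z}2\iint\frac{(\phi(\xi)-\phi(\eta))(\eta-\xi)}{|z-\xi|^2|z-\eta|^2}\,d\mu(\xi)\,d\mu(\eta)\geq0.
\end{equation}

Suppose that the lemma fails. Then there is an equivariant holomorphic map $F:\HH\to\HH$ which extends continuously to $\RR\setminus\Lambda$ with values in $\HH$. By Lemma \ref{lem:kappa}, $h$ is also homotopic to an antiholomorphic map. Conjugating its lift, we obtain an equivariant holomorphic map $G:\HH\to-\HH$. By \eqref{eq:spinor}, the holomorphic $1$-form
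\[
\omega=\frac{(v_1-Fv_2)(v_1-Gv_2)}{F-G}\,dz
\]
is $\Gamma$-invariant, so it descends to $X$.

Put $\Phi=v_1-Fv_2$. Then $\omega=(\Phi v_2+\Phi^2/(F-G))\,dz$ and $|F-G|\geq\im F$, so $\omega$ is bounded near each point of $\RR\setminus\Lambda$. By Fatou's Theorem it has boundary values almost everywhere. By Stokes' Theorem and dominated convergence, $\int_{\partial X}\omega=0$.

The function $\theta=(G-\overline F)/(G-F)=1+(F-\overline F)/(G-F)$ satisfies $|\theta|\leq1$ and also has boundary values almost everywhere. On $\RR\setminus\Lambda$, where $v$ is real, we have $v_2=(\overline\Phi-\Phi)/(F-\overline F)$, and hence
\[
i\omega=\frac{|\Phi|^2-\theta\Phi^2}{2\im F}\,dx.
\]
The coefficient of $dx$ has non-negative real part, and it vanishes wherever its real part does. Since the integral over $\partial X$ is zero, $\omega$ vanishes almost everywhere on $\partial X$. Being bounded and holomorphic, it vanishes identically.

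Thus $v_1/v_2$ is identically equal to $F$ or to $G$ on $\HH$. It is not $G$, by \eqref{eq:sign}. If it is $F$, then $v_1=Fv_2$ on $\RR\setminus\Lambda$, where $v$ is real and $F$ is not. This forces $v_2$ to vanish on an interval and hence everywhere, a contradiction.
\end{proof}

To reach the critical case we vary the domain in a one-parameter family, an idea taken from \cite{FB}. Here the domain shrinks instead of growing.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If \eqref{eq:criterion} holds, then $h$ is homotopic to a holomorphic map by Lemmas \ref{lem:classes} and \ref{lem:kappa}. For the converse, suppose that $f:X\to Y$ is holomorphic and homotopic to $h$, and that $\kappa(f)>1$.

Choose a Morse function on $\overline X$ which is constant, maximal and regular on $\partial X$, and which has no interior local maximum. Let $\psi_t$ be its downward gradient flow and let $X_t=\psi_t(X)$ for $t\geq 0$. Then $X_{t'}\Subset X_t$ for $t'>t$, and $\bigcap_tX_t$ is a graph. The diffeomorphisms $\psi_{t'}\circ\psi_t^{-1}:X_t\to X_{t'}$ are quasiconformal, with dilatation tending to $1$ as $t'\to t$. By Lemma \ref{lem:monotone}, there is a $t_0>0$ with $\kappa(f|_{X_{t_0}})>1$.

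Let $Y'\Subset Y$ be an open subsurface which is bounded by smooth curves parallel to the ends and contains the closure of $f(X_{t_0})$. For $t\geq t_0$, let $f_t:X_t\to Y'$ be the restriction of $f$. Both $X_t$ and $Y'$ are funneled, and $f_t$ is homotopic to an orientation-reversing homeomorphism. By Lemma \ref{lem:monotone}, the function $t\mapsto\kappa(f_t)$ is finite and continuous, and $\kappa(f_{t_0})>1$.

The Lipschitz constant of the inclusion $X_t\hookrightarrow X_{t_0}$ tends to $0$ as $t\to\infty$. Otherwise, Montel's Theorem applied to suitable universal covering maps $\HH\to X_t$ would give a non-constant holomorphic map into the graph $\bigcap_tX_t$. Hence $\kappa(f_t)\to0$, and $\kappa(f_t)=1$ for some $t>t_0$. But $X_t$ is bounded by smooth curves in $X_{t_0}$, so $f_t$ extends continuously to the ideal boundary of $X_t$ with values in $Y'$. This contradicts Lemma \ref{lem:critical}. Therefore $\kappa(h)\leq1$, and \eqref{eq:criterion} holds by Lemma \ref{lem:classes}.
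\end{proof}

We close with the example announced in the introduction. Decompose the triply punctured sphere $Y$ into two ideal triangles, each having the three punctures as vertices. Let $X$ be the funneled pair of pants whose three shear coordinates for this triangulation equal $2\log t$, where $t^2=7.8$. Let $h:X\to Y$ be the marking followed by a reflection of $Y$. The reflection affects neither lengths nor $\kappa$.

In shear coordinates \cite{Fock}, the holonomy of a closed curve is conjugate to a product of the matrices
\[
L_t=\begin{pmatrix}t&1/t\\0&1/t\end{pmatrix}\qquad\text{and}\qquad R_t=\begin{pmatrix}t&0\\t&1/t\end{pmatrix},
\]
one for each left or right turn in the dual graph. For based loops, the holonomy is such a product up to bounded factors on both sides. The holonomy in $Y$ is obtained by putting $t=1$. A product of $p$ factors has spectral radius at least $t^p$ for $X$, and norm at most $((1+\sqrt5)/2)^p$ for $Y$. So $h$ is $r$-shortening with
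\[
r=\frac{\log((1+\sqrt5)/2)}{\log t}<0.47.
\]

On the other hand, the dual graph has two vertices and every path of even length in it is closed. Thus every sequence of $p$ turns with $p$ odd comes from a based loop. For $Y$, the norms of the corresponding $2^p$ products add up to at least $\|(L_1+R_1)^p\|=3^p$. For $X$, any product of two factors has row sums at most $t^2+1+t^{-2}<8.93$, so each of the $2^p$ products has norm at most $C\cdot8.93^{p/2}$. Since $8.93<9$, we get $\kappa(h)>1$. By Lemma \ref{lem:classes} and Theorem \ref{thm:exact}, the homeomorphism $h$ is not homotopic to a holomorphic map.

\end{document}
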